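\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}

\title{A Strong Szeg\H{o} Limit Theorem for Toeplitz Determinants\\ with Arbitrarily Many Borders, and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong Szeg\H{o} limit theorems for Toeplitz determinants with one and with two borders were obtained by Basor et al.\ (2022) and by Gharakhloo (2024). We prove such a theorem for $n\times n$ determinants with $m$ borders, uniformly in the whole range $n-m\to\infty$. The borders are arbitrary square-integrable functions, and the bulk symbol is any complex function with a logarithm in $H^{1/2}$. The error is measured against the volume spanned by the borders, and we find its exact order. The hypothesis on the bulk symbol is also necessary: if an integrable symbol and its reflection obey such a theorem, then the symbol has a logarithm in $H^{1/2}$. For two classes of rougher symbols we determine how many borders are allowed. For rational borders we show that the relative error stays small until $m/(n-m)$ reaches an explicit and sharp threshold. We also treat determinants with any number of frames.

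\medskip\noindent\emph{Key words:} strong Szeg\H{o} theorem; bordered Toeplitz determinants; framed Toeplitz determinants; Wiener--Hopf factorization.
\end{abstract}

\section{Introduction}

Let $\T$ be the unit circle. We write $u_k$ or $[u]_k$ for the Fourier coefficients of $u\in L^1(\T)$, and we set $\tilde u(z)=u(z^{-1})$. The Toeplitz matrix and determinant of $\phi\in L^1(\T)$ are
\[
T_N[\phi]=\{\phi_{j-k}\}_{j,k=0}^{N-1},\qquad D_N[\phi]=\det T_N[\phi].
\]
Our subject is the multi-bordered determinant with bulk symbol $\phi$ and border symbols $\bpsi_m=(\psi_1,\dots,\psi_m)$,
\begin{equation}\label{DB}
D^B_n[\phi;\bpsi_m]=\det\begin{bmatrix}
\phi_0&\cdots&\phi_{n-m-1}&\psi_{1,n-1}&\cdots&\psi_{m,n-1}\\
\phi_{-1}&\cdots&\phi_{n-m-2}&\psi_{1,n-2}&\cdots&\psi_{m,n-2}\\
\vdots&&\vdots&\vdots&&\vdots\\
\phi_{1-n}&\cdots&\phi_{-m}&\psi_{1,0}&\cdots&\psi_{m,0}
\end{bmatrix}.
\end{equation}
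Throughout, $N=n-m$ is the number of Toeplitz columns.

We first recall the sharp results for pure determinants; see \cite{DIK} for their history. Let $H^{1/2}$ be the space of complex functions $f$ with $\sum|k||f_k|^2<\infty$. For $\phi=e^f$ put
\[
G[\phi]=e^{f_0},\qquad E[\phi]=\exp\sum_{k\ge1}kf_kf_{-k},\qquad
\phi_+=\exp\sum_{k\ge0}f_kz^k,\qquad \phi_-=\exp\sum_{k<0}f_kz^k.
\]
\begin{itemize}
\item[(S1)] (Johansson \cite{J}.) If $f\in H^{1/2}$, then $D_N[\phi]/G[\phi]^N\to E[\phi]$.
\item[(S2)] (Golinskii--Ibragimov \cite{GI}, see \cite{Si}.) If $f$ is real and $f,e^f\in L^1$, then $D_N[\phi]/G[\phi]^N\to\exp\sum_{k\ge1}k|f_k|^2$, whether this limit is finite or infinite.
\end{itemize}
The constants in the bordered theorems are instances of the determinant
\[
J_m[\phi;\bpsi_m]=\det_{1\le j,\ell\le m}\big\{[\phi_-^{-1}\psi_\ell]_{m-j}\big\}.
\]

\begin{Theorem}[{\cite[Theorem 1.2]{BEGIL}, \cite[Theorem 1.7]{G}}]\label{known}
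Let $\log\phi$ be analytic near $\T$. Suppose either that $m=1$ and $\psi_1$ is analytic near $\T$, or that $m=2$ and each $\psi_\ell$ has the form $q_1\phi+q_2$, where $q_1,q_2$ are rational with simple poles off $\T$. Then, for some $c>0$,
\[
D^B_n[\phi;\bpsi_m]=G[\phi]^{n-m}E[\phi]\big(J_m[\phi;\bpsi_m]+O(e^{-cn})\big).
\]
\end{Theorem}

The quantities called $F[\phi;\psi]$ and $H[\phi;\psi]$ in \cite{G} are $[\phi_-^{-1}\psi]_0/G[\phi]$ and $[\phi_-^{-1}\psi]_1/G[\phi]$. For $m=1$, the paper \cite{BEGIL} also allows $\phi\in C^{1+\epsilon}$ and $\psi\in L^2$, with error $o(1)$. For each fixed $m\ge3$, and for frames, \cite{G} describes a recursive procedure based on Dodgson condensation. Gharakhloo and Liechty \cite{GL} express \eqref{DB} exactly through bi-orthogonal polynomials.

There is a parallel literature on Toeplitz matrices with modified rows and columns. Bump and Diaconis \cite{BD} and Tracy and Widom \cite{TW} found the limits of Toeplitz minors. Lyons \cite{L} admitted general rows and columns, and Kozlowski \cite{K} allowed the positions of the modifications to vary with the size. Exact Fredholm determinant identities for ``tilted'' minors were recently given by Petrov \cite{P}. The limit theorems of \cite{BD,TW,L,K} keep the number of modifications fixed. For fixed $m$ and smooth $\phi$, the limit of \eqref{DB} can be found as in \cite{TW,L}, from the entrywise convergence of an $m\times m$ Schur complement. Entrywise convergence does not control a determinant of growing size, which leaves two questions.

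\begin{Question}
How fast may $m$ grow with $n$ in the strong Szeg\H{o} limit theorem?
\end{Question}

\begin{Question}
For exactly which bulk symbols does the theorem hold with arbitrarily many borders?
\end{Question}

\subsection{An outline of main results}

\subsubsection{Strong Szeg\H{o} limit theorem for any number of borders}

Both $D_n^B$ and $J_m$ are multilinear and alternating in the borders. We therefore measure them against the volume that the borders span. For $\psi_\ell\in L^2$ let
\[
\Vol(\bpsi_m)=\Big(\det_{1\le j,\ell\le m}\Big\{\sum_{k\ge0}\psi_{j,k}\overline{\psi_{\ell,k}}\Big\}\Big)^{1/2}\le\prod_{\ell=1}^m\|\psi_\ell\|_{L^2},
\]
and define the worst error for $m$ borders by
\[
\EE_{N,m}=\sup_{\Vol(\bpsi_m)\le1}\left|\frac{D^B_{N+m}[\phi;\bpsi_m]}{D_N[\phi]}-J_m[\phi;\bpsi_m]\right|.
\]
We compare it with
\[
\delta_N[\phi]=\Big(E\big[|\phi_-|^2\big]-D_N\big[|\phi_-|^2\big]\Big)^{1/2},\qquad
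\epsilon_{N,m}=\Big(\sum_{k>N}\min(k-N,m)\,\big|[\phi_-^{-1}]_{-k}\big|^2\Big)^{1/2}.
\]
Thus $\delta_N^2$ is the remainder in the classical theorem for the positive symbol $|\phi_-|^2$. It tends to zero when $f\in H^{1/2}$.

\begin{Theorem}\label{main}
Let $\phi=e^f$ with $f\in H^{1/2}$. There are $N_0$ and $C$, depending only on $\phi$, such that for $N\ge N_0$ we have $D_N[\phi]\ne0$ and
\begin{equation}\label{rate}
C^{-1}\delta_N[\phi]\le\sup_{m\ge1}\EE_{N,m}\le C\delta_N[\phi].
\end{equation}
Consequently, uniformly in $m\ge1$ and in $\psi_1,\dots,\psi_m\in L^2$,
\begin{equation}\label{sszlt}
D^B_n[\phi;\bpsi_m]=G[\phi]^{n-m}E[\phi]\big(J_m[\phi;\bpsi_m]+o(1)\Vol(\bpsi_m)\big),\qquad n-m\to\infty .
\end{equation}
If $\phi_-$ and $\phi_-^{-1}$ are bounded, then moreover $C^{-1}\epsilon_{N,m}\le\EE_{N,m}\le C\epsilon_{N,m}$ for all $m\ge1$ and $N\ge N_0$.
\end{Theorem}

\begin{Remark}\label{remmain}
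The proof also shows that the scale and the range in \eqref{sszlt} are the right ones. The supremum of $|J_m|$ over $\Vol(\bpsi_m)\le1$ lies between $1$ and $E[|\phi_-|^2]^{1/2}$ for every $m$. Also $\EE_{N,m}\ge C^{-1}\epsilon_{N,1}$ whenever $D_N[\phi]\ne0$. So the error cannot tend to zero with $n-m$ bounded, unless $\phi_-^{-1}$ is a polynomial in $z^{-1}$.

If $\log\phi$ is analytic near the annulus $\rho^{-1}\le|z|\le\rho$, then $\epsilon_{N,m}=O(\rho^{-N})$ and $D_N=G^NE(1+O(\rho^{-2N}))$. The $o(1)$ in \eqref{sszlt} is then $O(\rho^{-(n-m)})$, and the cases $m=1,2$ give Theorem~\ref{known}.
\end{Remark}

Distinct monomial borders $z^k$, $k\ge0$, have volume one. So \eqref{sszlt} gives the asymptotics of all maximal minors of the Toeplitz part of \eqref{DB} with a single error bound. In the next application the borders may outnumber the Toeplitz columns by any amount.

\begin{Corollary}\label{two}
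Let $\phi=e^f$ and $\chi=e^g$ with $f,g\in H^{1/2}$. Let $M_{N,m}$ be the matrix of size $N+m$ whose $(j,k)$ entry is $\phi_{k-j}$ for $0\le k<N$ and $\chi_{k-j}$ for $N\le k<N+m$. As $\min(N,m)\to\infty$,
\[
\det M_{N,m}\sim G[\phi]^N\,G[\chi]^m\,E[\phi]\,E[\chi]\,\exp\Big(-\sum_{k\ge1}kg_kf_{-k}\Big).
\]
\end{Corollary}

\subsubsection{The converse theorem}

Write $\HH^p$ for the Hardy spaces of the disk. Statement (S1) has no converse for complex symbols, since $D_N[\phi]=\phi_0^N$ for every $\phi\in\HH^1$. The multi-bordered theorem does have one, and it assumes nothing about zeros, winding or factorization.

\begin{Theorem}\label{converse}
For $\phi\in L^1(\T)$, $\phi\not\equiv0$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\phi=e^f$ for some $f\in H^{1/2}$.
\item[\rm(ii)] $D_N[\phi]\ne0$ for large $N$, and as $N\to\infty$ the ratios
\begin{equation}\label{ratios}
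D^B_{N+m}[\phi;\bpsi_m]/D_N[\phi],\qquad D^B_{N+m}[\tilde\phi;\bpsi_m]/D_N[\phi]
\end{equation}
converge uniformly on the set $\mathcal B=\{(m,\bpsi_m):m\ge1,\ \Vol(\bpsi_m)\le1\}$ to bounded functions.
\item[\rm(iii)] Along some infinite sequence of $N$, we have $D_N[\phi]\ne0$ and the ratios \eqref{ratios} are uniformly bounded on $\mathcal B$.
\item[\rm(iv)] $\phi\in L^2$, and for some $C$ we have $D_N[|\phi|^2]\le C|D_N[\phi]|^2$ for infinitely many $N$.
\end{enumerate}
\end{Theorem}

Both ratios are needed in general. If $\phi\in\HH^1$ and $\phi_0\ne0$, the first one equals $\det\{\psi_{\ell,m-j}\}$ for every $N$.

\subsubsection{The number of borders allowed by a rougher symbol}

Outside $H^{1/2}$, the main term $J_m$ need not be bounded on $\mathcal B$. We then write $\psi_\ell=\phi_-u_\ell$ with $u_\ell\in\HH^2$, so that $J_m=\det\{u_{\ell,m-j}\}$. Let $\EE'_{N,m}$ be defined like $\EE_{N,m}$, but with the supremum taken over $\Vol(u_1,\dots,u_m)\le1$. On this set the supremum of $|J_m|$ is exactly $1$.

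\begin{Theorem}\label{rough}
Let $m=m(N)$ be any sequence of positive integers, and let $N\to\infty$.
\begin{enumerate}
\item[\rm(a)] If $\phi\ge0$ and $\phi,\log\phi\in L^1$, then $\EE'_{N,m}\to0$ if and only if $D_{N+m}[\phi]\sim G[\phi]^mD_N[\phi]$.
\item[\rm(b)] If $\phi=e^f$, where $f$ and $\sum_{k<0}f_kz^k$ are continuous complex functions, then $\EE'_{N,m}\to0$ if and only if $\epsilon_{N,m}\to0$.
\end{enumerate}
\end{Theorem}

For example, if $f$ is H\"older continuous with exponent $\alpha\le1/2$, then $\epsilon_{N,m}^2=O(mN^{-2\alpha})$, so $m=o(N^{2\alpha})$ borders are allowed. This range is exact for $\phi^{-1}=1+c\sum_{j\ge0}2^{-j\alpha}z^{-2^j}$ with small $c>0$, as the term $k=2^j\in[2N,4N)$ of $\epsilon_{N,m}^2$ shows.

\subsubsection{Relative asymptotics for rational borders}

For the rational borders of \cite{G}, the main term can be far smaller than the volume when $m$ is large. It is then natural to ask for a small \emph{relative} error. For borders with one simple pole each, this holds for linearly many borders but not in the whole range. Given $\rho>1$ and $0<r<1$, define
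\[
\tau_*=\sup_{1/\rho<t<\min(\rho,1/r)}\ \frac{\log(\rho t)}{\log(1+r/\rho)-\log(1-rt)}\in(0,\infty).
\]

\begin{Theorem}\label{relative}
Let $\log\phi$ be analytic in $\rho^{-1}<|z|<\rho$. Let $\psi_\ell=(1-w_\ell z)^{-1}$ with distinct $w_\ell$ satisfying $|w_\ell|\le r$. Then $J_m[\phi;\bpsi_m]=\prod_{j<\ell}(w_j-w_\ell)\prod_\ell\phi_-^{-1}(1/w_\ell)$.
\begin{enumerate}
\item[\rm(a)] If $0<\tau<\tau_*$, there is $c>0$ such that, uniformly in $m\le\tau N$ and in the $w_\ell$,
\[
\beta_N:=\frac{D^B_{N+m}[\phi;\bpsi_m]}{G[\phi]^NE[\phi]\,J_m[\phi;\bpsi_m]}=1+O(e^{-cN}).
\]
\item[\rm(b)] If $\tau>\tau_*$ and $\phi=(1+\rho^{-1}z^{-1})(1-\rho^{-1}z)$, then $\beta_N$ is unbounded as $N$, $m\le\tau N$ and the $w_\ell$ vary.
\end{enumerate}
\end{Theorem}

\subsubsection{Strong Szeg\H{o} limit theorem for any number of frames}

Let $\Psi$, $\Xi$ and $\mathsf a$ be matrices of sizes $N\times m$, $m\times N$ and $m\times m$, and set
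\[
\mathscr F_N=\det\begin{bmatrix}T_N[\phi]&\Psi\\ \Xi&\mathsf a\end{bmatrix}.
\]
The semi-framed determinants of \cite{G} are the case $m=1$. Those with $k$ frames take this form, with $m=2k$, after the same permutation of rows and columns.

Let $P_-$, $P_+$, $P_N$ and $Q_N$ be the projections onto the Fourier modes $k<0$, $k\ge0$, $0\le k<N$ and $k\ge N$. A function also denotes multiplication by it. We use Widom's approximate inverse \cite{W} of $T_N[\phi]$,
\[
W_N=P_N\big(\phi^{-1}-\phi_+^{-1}P_-\phi_-^{-1}-\phi_-^{-1}Q_N\phi_+^{-1}\big)P_N .
\]

\begin{Theorem}\label{frames}
Let $\phi=e^f$ with $f\in H^{1/2}$.
\begin{enumerate}
\item[\rm(a)] Put $S=\mathsf a-\Xi W_N\Psi$ and $Z=\Xi P_N\phi^{-1}(I-P_N)$. There are $N_0$ and $C$, depending only on $\phi$, such that for $N\ge N_0$, every $m$, and $\|\Psi\|\le1$,
\[
\big|\mathscr F_N/D_N[\phi]-\det S\big|\le C\big(\delta_N[\phi]+\delta_N[\tilde\phi]\big)\det(SS^*+ZZ^*)^{1/2}.
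\]
If also $\phi^{-1}\in H^{1/2}$ and $S$ is invertible, the last factor is at most $|\det S|\exp(C\|S^{-1}\Xi\|^2)$.
\item[\rm(b)] Fix $m$, and let $\mathsf a\to\mathsf a_\infty$ as $N\to\infty$. Let column $\ell$ of $\Psi$ list the coefficients of index $0,\dots,N-1$ of some $\psi_\ell\in L^2$, in increasing or decreasing order. Let row $j$ of $\Xi$ do the same for some $\eta_j\in L^p$, $p>2$. Then
\[
\mathscr F_N=G[\phi]^NE[\phi]\big(\det(\mathsf a_\infty-\Lambda)+o(1)\big).
\]
Here $\Lambda_{j\ell}=[\tilde\eta_j\,\phi_+^{-1}P_+(\phi_-^{-1}\psi_\ell)]_0$ if both orders are increasing. If both are decreasing, $\Lambda_{j\ell}$ is the same expression formed with the factors of $\tilde\phi$. Otherwise $\Lambda_{j\ell}=0$.
\end{enumerate}
\end{Theorem}

Part (b) is close to the formulas of Lyons \cite{L}, who treats one ordering and assumes positivity or a stability condition.

The proofs represent the span of the Toeplitz columns as the graph of a Hilbert--Schmidt operator, and compare determinants by an estimate that does not depend on the dimension. Such graphs are familiar from the Segal--Wilson Grassmannian \cite{SW}. For positive symbols, the link between Hilbert--Schmidt conditions and $H^{1/2}$ is classical in prediction theory \cite{IR}. The treatment of a finite section as two weakly coupled half-line problems follows Widom \cite{W}.

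\section{Multi-bordered Toeplitz determinants}

We identify functions with their sequences of Fourier coefficients. Let $R_m$ be the projection onto the modes $-m\le k<0$, and let $\Pol_N$ be the space of polynomials of degree less than $N$. We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, and $\hs{\cdot}$ for the Hilbert--Schmidt norm. The relation $\asymp$ means comparability with constants depending only on $\phi$. For facts on Hardy spaces and outer functions we refer to \cite{Ga}.

\subsection{An estimate independent of the dimension}

Let $X$ be a matrix with $m$ square-summable rows, and $V$ a matrix with $m$ square-summable columns. Define
\[
\omega_X(V)=\det\big([I_m,\,-X]\,V\big),\qquad \Vol(V)=\det(V^*V)^{1/2}.
\]
For an alternating multilinear function $\omega$ of the columns of $V$, put $\|\omega\|=\sup_{\Vol(V)\le1}|\omega(V)|$.

\begin{Lemma}\label{forms}
We have $1+\hs X^2\le\|\omega_X\|^2=\det(I+XX^*)\le e^{\hs X^2}$. If $\hs X,\hs Y\le M$, then
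\[
e^{-(1+M)^2/2}\hs{X-Y}\le\|\omega_X-\omega_Y\|\le e^{(1+M)^2/2}\hs{X-Y}.
\]
The left inequality needs only $\hs X\le M$.
\end{Lemma}

\begin{proof}
By Cauchy--Binet and Cauchy--Schwarz, $|\det(SV)|\le\det(SS^*)^{1/2}\Vol(V)$, with equality for $V=S^*$. This gives the first assertion.

Let $\Delta=X-Y$ and $d=\hs\Delta>0$. If $t\in\mathbb C$ is within distance $1/d$ of $[0,1]$, then $\hs{Y+t\Delta}\le M+1$. Hence $|\omega_{Y+t\Delta}(V)|\le e^{(1+M)^2/2}\Vol(V)$ for such $t$. Cauchy's estimate for the $t$-derivative on $[0,1]$ gives the right inequality.

For the left inequality take $L=\Delta^*/d$ and $V=\left[\begin{smallmatrix}I+XL\\ L\end{smallmatrix}\right]$. Then
\[
\omega_X(V)=1,\qquad \omega_Y(V)=\det(I+\Delta\Delta^*/d)\ge1+d.
\]
Since $\hs L=1$, we also have
\[
\log\Vol(V)^2\le\tr(V^*V-I)=2\operatorname{Re}\tr(XL)+\hs{XL}^2+1\le(1+M)^2.\qedhere
\]
\end{proof}

Now let $\phi\in L^1$ with $D_N[\phi]\ne0$, and define
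\[
A_N=A_N[\phi]=P_-\phi P_N\,T_N[\phi]^{-1}P_N.
\]
This matrix has rows $j<0$ and columns $k\ge0$, and its columns with $k\ge N$ vanish. By definition,
\begin{equation}\label{ANprop}
P_-(\phi p)=A_NP_N(\phi p),\qquad p\in\Pol_N.
\end{equation}
Let $V$ be the matrix with rows $j\ge-m$ and columns $z^{-m}P_+\psi_m,\dots,z^{-m}P_+\psi_1$. Then $\Vol(V)=\Vol(\bpsi_m)$, and every $V$ with square-summable columns arises in this way.

Reverse the order of the rows and of the columns in \eqref{DB}, and label the rows $-m,\dots,N-1$. The columns become those of $V$, followed by $\phi,z\phi,\dots,z^{N-1}\phi$. Taking a Schur complement gives
\begin{equation}\label{schur}
D^B_{N+m}[\phi;\bpsi_m]=\det\begin{bmatrix}R_mV&R_m\phi P_N\\ P_NV&T_N[\phi]\end{bmatrix}=D_N[\phi]\,\omega_{R_mA_N}(V).
\end{equation}
Only finitely many rows of $V$ enter, so \eqref{schur} also holds for $\psi_\ell\in L^1$.

\subsection{The two half-line problems}

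In this subsection $\phi=e^f$, where either $f\in H^{1/2}$, or $f$ and $P_-f$ are continuous. The exponential of a function in $H^{1/2}\subset\mathrm{VMO}$ lies in every $L^p$, $p<\infty$, by the John--Nirenberg inequality. So in both cases $\phi_+^{\pm1}$ and the reflections of $\phi_-^{\pm1}$ belong to $\HH^p$ for all $p<\infty$. On trigonometric polynomials define
\[
A=A[\phi]=-\phi_-P_-\phi_-^{-1}P_+ .
\]
Its values lie in $P_-L^2$.

For a function $q$ with $\tilde q\in\HH^2$, let $S_m[q]=R_mq(R_m+P_+)$. The rows of this matrix contain all nonzero coefficients of $q$, so
\begin{equation}\label{gram}
S_m[q]\,S_m[q]^*=T_m[|q|^2].
\end{equation}
The matrix $U_m=R_m\phi_-R_m$ is unitriangular, with inverse $R_m\phi_-^{-1}R_m$. Multiplication by $\phi_-$ does not raise indices, so $R_m\phi_-P_-=U_mR_m$. Therefore
\begin{equation}\label{RA}
R_mA=-U_mR_m\phi_-^{-1}P_+,\qquad [I,-R_mA]=U_mS_m[\phi_-^{-1}].
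\end{equation}
Since $\det(S_m[\phi_-^{-1}]V)=J_m[\phi;\bpsi_m]$, we obtain
\begin{equation}\label{Jform}
J_m[\phi;\bpsi_m]=\omega_{R_mA}(V),\qquad \det(I+R_mAA^*R_m)=D_m[|\phi_-|^{-2}].
\end{equation}

\begin{Lemma}\label{Alemma}
The operator $A$ extends to a compact operator on $L^2$. For $v\in L^2$,
\begin{equation}\label{graph}
P_-v=Av\quad\Longleftrightarrow\quad \phi_-^{-1}v\in\HH^1 .
\end{equation}
If $f\in H^{1/2}$, then $A$ is Hilbert--Schmidt, $\det(I+AA^*)=E[|\phi_-|^2]$, and
\begin{equation}\label{tail}
\hs{AQ_N}^2\le\delta_N[\phi]^2\le E[|\phi_-|^2]\,\hs{AQ_N}^2 .
\end{equation}
\end{Lemma}

\begin{proof}
In the continuous case, $P_-\phi_-^{-1}P_+$ is a Hankel operator with continuous symbol and is therefore compact. Let $f\in H^{1/2}$ and $\nu=|\phi_-|^2$. Then $G[\nu^{\pm1}]=1$ and $E[\nu^{-1}]=E[\nu]$. By \eqref{Jform} and (S1), the norms $\hs{R_mA}$ are bounded in $m$. So $A$ is Hilbert--Schmidt, and letting $m\to\infty$ gives $\det(I+AA^*)=E[\nu]$.

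For polynomials $h$ we have
\begin{equation}\label{IplusA}
\phi_-^{-1}(h+Ah)=P_+(\phi_-^{-1}h).
\end{equation}
Both sides are continuous from $\HH^2$ to $L^{3/2}$, so \eqref{IplusA} holds for all $h\in\HH^2$. This proves the forward implication in \eqref{graph}. Conversely, suppose $\phi_-^{-1}v\in\HH^1$, and put $v'=v-(P_+v+Av)\in P_-L^2$. Then $\phi_-^{-1}v'$ lies in $\HH^1$ and has only negative modes. Hence $v'=0$.

It remains to prove \eqref{tail}. The functions $z^k\phi_-$, $0\le k<N$, satisfy \eqref{graph}, and $P_+(z^k\phi_-)$ is monic of degree $k$. So they are unitriangular combinations of the vectors $z^k+Az^k$. Comparing Gram determinants gives
\[
D_N[\nu]=\det F,\qquad F=I+AP_NA^*.
\]
Put $L=AQ_NA^*$ and $L'=F^{-1/2}LF^{-1/2}$, so that $E[\nu]=\det F\det(I+L')$. From $I\le F\le(\det F)I$ we get $\tr L/\det F\le\tr L'\le\tr L$. Therefore
\[
\tr L\le\det F\,\tr L'\le E[\nu]-\det F\le E[\nu]\big(1-e^{-\tr L'}\big)\le E[\nu]\tr L .
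\]
Since $\tr L=\hs{AQ_N}^2$, this is \eqref{tail}.
\end{proof}

Let $\tilde A=A[\tilde\phi]$, and let $\Theta_N$ be the flip $z^k\mapsto z^{N-1-k}$. The operator belonging to the other end of the interval $[0,N)$ is
\[
B_N=\Theta_N\tilde A\Theta_N=-\phi_+Q_N\phi_+^{-1}(I-Q_N).
\]
Set $\Gamma_N=A+B_N$. By compactness,
\begin{equation}\label{gamma}
\gamma_N:=\|\Gamma_N(I-P_N)\|=\|AQ_N+B_NP_-\|\le\|AQ_N\|+\|\tilde AQ_N\|\to0 .
\end{equation}
Choose $N_0$ so that $\gamma_N\le1/2$ for $N\ge N_0$.

\begin{Lemma}\label{Klemma}
For $N\ge N_0$ the matrix $T_N[\phi]$ is invertible, and $\phi\,T_N[\phi]^{-1}P_N=P_N+K_N$, where
\begin{equation}\label{K}
K_N=(I-P_N)K_NP_N=\Gamma_N(P_N+K_N),\qquad \|K_N\|\le2(\|A\|+\|\tilde A\|).
\end{equation}
If $f\in H^{1/2}$, the same bound holds for the Hilbert--Schmidt norms. Moreover,
\begin{equation}\label{error}
A-A_N=AQ_N(I-K_N).
\end{equation}
\end{Lemma}

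\begin{proof}
We claim that $v\in L^2$ belongs to $\phi\Pol_N$ if and only if $(I-P_N)v=\Gamma_Nv$. This equation says that $P_-v=Av$ and $Q_Nv=B_Nv$. By \eqref{graph} for $\phi$ and $\tilde\phi$, it holds exactly when $\phi_-^{-1}v$ has no modes $k<0$ and $\phi_+^{-1}v$ has no modes $k\ge N$. These conditions clearly hold for $v\in\phi\Pol_N$. Conversely, they give $v/\phi=\phi_+^{-1}(\phi_-^{-1}v)\in\HH^3\cdot\HH^{3/2}\subset\HH^1$, and in the same way $v/\phi$ has no modes $k\ge N$. This proves the claim.

Write $v=x+y$ with $x=P_Nv$. The equation becomes $y=\Gamma_Nx+\Gamma_N(I-P_N)y$. For every $x\in\Pol_N$ it has the unique solution $y=K_Nx$, where
\[
K_N=\big(I-\Gamma_N(I-P_N)\big)^{-1}\Gamma_NP_N.
\]
This solution lies in the range of $\Gamma_N$, so $P_Ny=0$. Thus $x+K_Nx=\phi p$ for some $p\in\Pol_N$, and $T_N[\phi]p=x$. This proves invertibility and \eqref{K}. Finally, $A_N=P_-K_N=A(P_N+K_N)=AP_N+AQ_NK_N$, which is \eqref{error}.
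\end{proof}

Since $K_NQ_N=0$, every Hilbert--Schmidt operator $L$ satisfies
\begin{equation}\label{sandwich}
\hs{LQ_N}\le\hs{LQ_N(I-K_N)}\le(1+\|K_N\|)\hs{LQ_N}.
\end{equation}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{two}}

By \eqref{schur} and \eqref{Jform},
\[
\EE_{N,m}=\|\omega_{R_mA_N}-\omega_{R_mA}\|.
\]
Lemmas \ref{Alemma} and \ref{Klemma} bound $\hs{R_mA}$ and $\hs{R_mA_N}$ uniformly in $m$ and $N\ge N_0$. Hence Lemma \ref{forms}, \eqref{error} and \eqref{sandwich} give
\[
\EE_{N,m}\asymp\hs{R_m(A-A_N)}\asymp\hs{R_mAQ_N}.
\]
The supremum of the right side over $m$ is $\hs{AQ_N}$, so \eqref{rate} follows from \eqref{tail}.

By \eqref{Jform} and Lemma \ref{Alemma}, $1\le\|\omega_{R_mA}\|^2\le E[|\phi_-|^2]$. In particular $|J_m|\le C\Vol(\bpsi_m)$. So \eqref{sszlt} follows from \eqref{rate} and (S1).

For $k>N$, the coefficient $[\phi_-^{-1}]_{-k}$ occurs $\min(k-N,m)$ times in the matrix $R_m\phi_-^{-1}Q_N$, and no other coefficients occur. Thus
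\begin{equation}\label{eps}
\hs{R_m\phi_-^{-1}Q_N}=\epsilon_{N,m}.
\end{equation}
If $\phi_-^{\pm1}$ are bounded, then $\|U_m^{\pm1}\|\le\|\phi_-^{\pm1}\|_\infty$, and \eqref{RA} gives $\hs{R_mAQ_N}\asymp\epsilon_{N,m}$. This proves the theorem.

The lower bound in Lemma \ref{forms} needs no bound on $A_N$. Since $A_NQ_N=0$, it gives $\EE_{N,m}\ge C^{-1}\hs{R_1AQ_N}=C^{-1}\epsilon_{N,1}$ whenever $D_N[\phi]\ne0$, as stated in Remark \ref{remmain}.

For the corollary, note that $\det M_{N,m}=D^B_{N+m}[\phi;\bpsi_m]$ with $\psi_\ell=z^{m-\ell}\chi$. For these borders $J_m=D_m[\chi/\phi_-]$. An orthogonal projection does not increase a Gram determinant, so $\Vol(\bpsi_m)^2\le D_m[|\chi|^2]$. By (S1),
\[
\Vol(\bpsi_m)=O\big(|G[\chi]|^m\big),\qquad J_m\sim G[\chi]^m\exp\sum_{k\ge1}kg_k(g_{-k}-f_{-k}).
\]
Substituting these into \eqref{sszlt} finishes the proof. \qed

\subsection{Proof of Theorem \ref{converse}}

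Note that $D_N[\tilde\phi]=D_N[\phi]$. Theorem \ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. Applying (S1) to $\phi$ and to $|\phi|^2$ gives (i)$\Rightarrow$(iv).

Each of (iii) and (iv) implies that, for some $M$ and infinitely many $N$,
\begin{equation}\label{hyp}
D_N[\phi]\ne0,\qquad \hs{A_N[\phi]}\le M,\qquad\hs{A_N[\tilde\phi]}\le M .
\end{equation}
For (iii), this follows from \eqref{schur} and Lemma \ref{forms} by letting $m\to\infty$. Under (iv) we have $D_N[|\phi|^2]>0$, so $D_N[\phi]\ne0$ for the $N$ in question. Then $\phi P_N=(P_N+K)T_N[\phi]$ with $K=A_N[\phi]+\Theta_NA_N[\tilde\phi]\Theta_N$. Taking Gram determinants,
\[
\frac{D_N[|\phi|^2]}{|D_N[\phi]|^2}=\det(I+K^*K)\ge\hs{A_N[\phi]}^2+\hs{A_N[\tilde\phi]}^2 .
\]
It remains to deduce (i) from \eqref{hyp}.

\medskip\noindent\emph{Step 1: a weak limit.}
Take $p=1$ in \eqref{ANprop}, for $\phi$ and for $\tilde\phi$. This shows that $\phi\in L^2$. Pass to a subsequence along which $A_N=A_N[\phi]$ converges weakly in the Hilbert--Schmidt class to some $A'$, so that $\hs{A'}\le M$. For $j\ge1$ put
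\[
q^{(j)}_N=1-\sum_{k\ge0}(A_N)_{-j,k}\,z^{-j-k},\qquad q^{(j)}=1-\sum_{k\ge0}A'_{-j,k}\,z^{-j-k}.
\]
Then $q^{(j)}_N\to q^{(j)}$ weakly in $L^2$. For $v\in L^2$ we have
\begin{equation}\label{rows}
[q^{(j)}v]_{-j}=v_{-j}-[A'P_+v]_{-j},
\end{equation}
and similarly for $q_N^{(j)}$ and $A_N$. So \eqref{ANprop} with $p=z^i$ says that
\begin{equation}\label{orth}
[q^{(j)}_N\phi]_{-j-i}=0,\qquad 0\le i<N.
\end{equation}
Passing to the limit, we get
\begin{equation}\label{orthlim}
z^{j-1}q^{(j)}\phi\in\HH^1,\qquad j\ge1 .
\end{equation}

\noindent\emph{Step 2: a factorization of $\phi$.}
Let $q=q^{(1)}$. We first show that $q\phi\in\HH^2$. Write $q_N^{(1)}(z^{-1})=1+zs_N(z)$ with $s_N\in\Pol_N$. For $j=1$, the relations \eqref{orth} read
\[
P_N(\tilde\phi s_N)=-P_N(z^{-1}\tilde\phi).
\]
By \eqref{ANprop} and \eqref{hyp} for $\tilde\phi$, it follows that $\|P_-(\tilde\phi s_N)\|\le M\|\phi\|$. Hence
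\[
\Big(\sum_{k\ge0}\big|[q_N^{(1)}\phi]_k\big|^2\Big)^{1/2}=\|P_-(z^{-1}\tilde\phi+\tilde\phi s_N)\|\le(1+M)\|\phi\| .
\]
Each coefficient on the left converges to that of $q\phi$. Together with \eqref{orthlim}, this gives $q\phi\in\HH^2$.

The same construction for $\tilde\phi$, followed by reflection, gives $p\in\HH^2$ with $p(0)=1$ such that $p\phi$ lies in $L^2$ and has no positive modes. The integrable function $(q\phi)p=(p\phi)q$ has neither negative nor positive modes, so it is a constant $\kappa$. Since $p$ and $q$ are nonzero almost everywhere and $\phi\not\equiv0$, we have $\kappa\ne0$. Thus
\[
\phi=\frac{\kappa}{pq},\qquad \frac1p=\frac{q\phi}\kappa,\qquad\frac1q=\frac{p\phi}\kappa .
\]
In particular $p^{\pm1}$ and $\tilde q^{\pm1}$ belong to $\HH^2$. So $p$ and $\tilde q$ are outer.

\medskip\noindent\emph{Step 3: regularity of the factors.}
The function $q^{(j)}/q$ is integrable, has no positive modes, and has zeroth coefficient $1$. On the other hand,
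\[
z^{j-1}q^{(j)}/q=\big(z^{j-1}q^{(j)}\phi\big)\big/(\kappa/p)
\]
is an integrable quotient of an $\HH^1$ function by an outer function. By Smirnov's theorem it belongs to $\HH^1$. So $q^{(j)}/q$ is a polynomial in $z^{-1}$ of degree less than $j$, with constant term $1$.

By \eqref{rows}, this means that $[I,-R_mA']$ is a unitriangular matrix times $S_m[q]$. From \eqref{gram} we obtain
\[
D_m[|q|^2]=\det(I+R_mA'A'^*R_m)\le e^{M^2}\qquad\text{for all }m.
\]
Since $\tilde q$ is outer and $\tilde q(0)=1$, the function $\log|q|$ is integrable with mean zero. Now (S2) gives $\log|q|\in H^{1/2}$. Hence $q=\exp(2P_-\log|q|)$ has a logarithm in $H^{1/2}$. By symmetry so does $p$, and therefore so does $\phi=\kappa/(pq)$. \qed

\subsection{Proof of Theorem \ref{rough}}

In case (a), the function $\overline{\phi_-}$ is outer in $\HH^2$ and $|\phi_-|^2=\phi/G[\phi]$. In both cases $D_N[\phi]\ne0$ for large $N$.

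Build $V'$ from the $u_\ell$ as $V$ was built from the $\psi_\ell$. Then $V=(R_m+P_+)\phi_-V'$. Since $P_+\phi_-R_m=0$, there is a matrix $X$ such that
\begin{equation}\label{X}
[I,-R_mA_N](R_m+P_+)\phi_-(R_m+P_+)=U_m[I,-X],
\end{equation}
where again $U_m=R_m\phi_-R_m$. By \eqref{schur}, $D^B_{N+m}/D_N=\omega_X(V')$, while $J_m=\omega_0(V')$. So $\EE'_{N,m}=\|\omega_X-\omega_0\|$. By Lemma \ref{forms},
\[
\EE'_{N,m}\to0\quad\Longleftrightarrow\quad\hs X\to0\quad\Longleftrightarrow\quad\det(I+XX^*)\to1 .
\]

(a) For $-m\le j<0$, row $j$ of $[I,-R_mA_N]$ is a functional $v\mapsto\langle v,\pi_j\rangle_{L^2}$ with $\pi_j\in z^j+\Pol_N$. By \eqref{ANprop}, $\pi_j$ is orthogonal to $\Pol_N$ with respect to the weight $\phi$. So the Gram determinant of the $\pi_j$ for this weight is $D_{N+m}[\phi]/D_N[\phi]$. The rows of \eqref{X} are represented by the functions $\overline{\phi_-}\pi_j\in z^{-m}\HH^2$. Hence
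\[
\det(I+XX^*)=\frac{D_{N+m}[\phi]}{G[\phi]^mD_N[\phi]},
\]
which proves (a).

(b) Let $T=P_+\phi_-P_+$. This operator is invertible on $\HH^2$, with inverse $P_+\phi_-^{-1}P_+$. By \eqref{graph}, $P_-\phi_-P_+=AT$. So \eqref{X}, \eqref{error} and \eqref{RA} give
\[
X=-U_m^{-1}R_m(A-A_N)T=R_m\phi_-^{-1}Q_N(I-K_N)T .
\]
By \eqref{sandwich} and \eqref{eps}, $\hs X\asymp\epsilon_{N,m}$. \qed

\subsection{Proof of Theorem \ref{relative}}

For $k\ge0$ we have $[\phi_-^{-1}\psi_\ell]_k=w_\ell^k\phi_-^{-1}(1/w_\ell)$, which gives the formula for $J_m$.

We next use a classical identity of Heine--Christoffel type. Let $\Pi(z)=\prod_\ell(1-w_\ell z)$, and multiply the block matrix in \eqref{schur} on the left by the unitriangular matrix $T_{N+m}[\Pi]$. Each $\Pi\psi_\ell$ is a polynomial of degree less than $m$, so the lower left block becomes zero. The lower right block becomes $T_N[\phi\Pi]$, and the determinant of the upper left block is unchanged. Thus
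\[
D^B_{N+m}[\phi;\bpsi_m]=\prod_{j<\ell}(w_j-w_\ell)\,D_N[\phi\Pi].
\]
Also $G[\phi\Pi]=G[\phi]$ and $E[\phi\Pi]=E[\phi]\prod_\ell\phi_-^{-1}(1/w_\ell)$. The Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO} applies to any symbol whose logarithm is analytic near $\T$. For $\phi\Pi$ it states that
\begin{equation}\label{BO}
\beta_N=\frac{D_N[\phi\Pi]}{G[\phi\Pi]^NE[\phi\Pi]}=\det(I-\mathcal K),\qquad
\mathcal K_{jk}=\sum_{l\ge1}b_{N+j+l}\,[b^{-1}]_{-N-k-l},\quad j,k\ge0,
\end{equation}
where $b=\phi_-/(\phi_+\Pi)$.

(a) Since $\tau<\tau_*$, we can choose $1/\rho<s<t<\min(\rho,1/r)$ such that
\[
\lambda=\frac st\Big(\frac{1+rs}{1-rt}\Big)^{\tau}<1.
\]
Cauchy's estimates on $|z|=t$ and $|z|=s$ give
\[
|b_k|\le Ct^{-k}(1-rt)^{-m},\qquad |[b^{-1}]_{-k}|\le Cs^k(1+rs)^m .
\]
So $|\mathcal K_{jk}|\le C\lambda^Nt^{-j}s^k$ for $m\le\tau N$. The principal minor with indices $j_1<\dots<j_p$ is then at most $p!\,(C\lambda^N)^p\prod_i(s/t)^{j_i}$ in modulus. The sum of these bounds over all $j_1<\dots<j_p$ is at most $\big(C\lambda^N/(1-s/t)\big)^p$. The Fredholm series for \eqref{BO} now gives $\beta_N=1+O(\lambda^N)$.

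(b) Put $s=1/\rho$ and $h=1/((1-sz)\Pi)$, so that $b=(1+s/z)h$. For $k\ge0$,
\[
b_k=h_k+sh_{k+1},\qquad [b^{-1}]_{-k}=(-s)^k/h(-s).
\]
Hence $\mathcal K$ has rank at most one. Summation by parts gives
\[
1-\beta_N=\tr\mathcal K=\frac1{h(-s)}\sum_{k>N}(k-N)b_k(-s)^k=\frac1{h(-s)}\sum_{k>N}h_k(-s)^k .
\]
For a fixed set of borders it follows that $|\beta_N-\beta_{N-1}|=|h_N|s^N/|h(-s)|$. This expression is continuous in the $w_\ell$, so it suffices to make it large at $w_1=\dots=w_m=r$. There
\[
h_N=\sum_{j=0}^N\binom{m+j-1}{j}r^j\rho^{j-N},\qquad \frac1{h(-s)}\ge(1+rs)^m .
\]
Fix $\tau'\in(\tau_*,\tau)$ and set
\[
m=\lfloor\tau'N\rfloor,\qquad t=\min\Big(\rho,\frac1{r(1+\tau')}\Big),\qquad x=\frac{\tau'rt}{1-rt}\le1 .
\]
Keep only the term $j=\lfloor xN\rfloor$ of $h_N$. Either $t=\rho$ or $j=N$, so $\rho^{j-N}=t^{j-N}$. Since $j/(m+j)\to rt$, Stirling's formula gives
\[
\binom{m+j-1}j(rt)^j(1-rt)^m=e^{o(N)}.
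\]
Therefore
\[
\frac{h_Ns^N}{h(-s)}\ge\mu^Ne^{o(N)},\qquad \mu=\frac1{\rho t}\Big(\frac{1+r/\rho}{1-rt}\Big)^{\tau'} .
\]
We have $\mu>1$. This is clear if $t\le1/\rho$, and otherwise it follows from $\tau'>\tau_*$. So for suitable distinct $w_\ell$ near $r$, one of $\beta_N$ and $\beta_{N-1}$ is exponentially large. As $m\le\tau(N-1)$ for large $N$, this proves (b). \qed

\section{Semi-framed, framed and multi-framed Toeplitz determinants}

The framed case uses both ends of the interval. For $N\ge N_0$, Lemma \ref{Klemma} gives
\begin{equation}\label{inverse}
T_N[\phi]^{-1}P_N=\phi^{-1}\big(P_N+\Gamma_NP_N+\Gamma_NK_N\big).
\end{equation}
By \eqref{K}, \eqref{gamma} and \eqref{tail}, the last term is small:
\begin{equation}\label{small}
\hs{\Gamma_NK_N}\le\gamma_N\hs{K_N}\le C\big(\delta_N[\phi]+\delta_N[\tilde\phi]\big).
\end{equation}

\subsection{Proof of Theorem \ref{frames}}

(a) The definitions of $A$ and $B_N$ show that $P_N\phi^{-1}(P_N+\Gamma_NP_N)=W_N$. Put $Y=\Gamma_NK_N\Psi$, and note that $P_NY=0$. By \eqref{inverse},
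\[
\frac{\mathscr F_N}{D_N[\phi]}=\det\big(\mathsf a-\Xi T_N[\phi]^{-1}\Psi\big)=\det(S-ZY)=\omega_{Y^{\mathsf T}}(V),\qquad V=\begin{bmatrix}S^{\mathsf T}\\ Z^{\mathsf T}\end{bmatrix}.
\]
Here $\omega_0(V)=\det S$ and $\Vol(V)^2=\det(SS^*+ZZ^*)$. The first assertion follows from Lemma \ref{forms} and \eqref{small}. The second follows from the two bounds
\[
\det(SS^*+ZZ^*)\le|\det S|^2e^{\hs{S^{-1}Z}^2},\qquad \hs{P_N\phi^{-1}(I-P_N)}^2\le\sum_k|k|\,\big|[\phi^{-1}]_k\big|^2 .
\]

(b) By (S1) and the Schur complement formula, it suffices to show that $\Xi T_N[\phi]^{-1}\Psi\to\Lambda$. Consider an increasing column $x_N=P_N\psi$, and put $p_N=T_N[\phi]^{-1}x_N$. The vectors $\Theta_Nx_N$ tend weakly to zero and $\tilde A$ is compact, so $B_Nx_N\to0$. By \eqref{inverse} and \eqref{small}, $\phi p_N\to P_+\psi+A\psi$ in $L^2$. With \eqref{IplusA}, this gives
\[
p_N\to\phi_+^{-1}P_+(\phi_-^{-1}\psi)\quad\text{in }L^q\text{ for every }q<2 .
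\]
An increasing row $\eta$ produces the entry $[\tilde\eta p_N]_0$, which tends to the stated limit. A decreasing row produces $[\eta p_N]_{N-1}$. This tends to zero by the Riemann--Lebesgue lemma, because $\eta p_N$ converges in $L^1$. Decreasing columns reduce to increasing ones through $\Theta_NT_N[\phi]\Theta_N=T_N[\tilde\phi]$. \qed

\begin{Remark}
Take $\psi=1/(z-d)$ and $\eta=1/(z-c)$ with $|c|,|d|>1$, both in increasing order. Then $\Lambda=1/\big(\phi_-(d)\phi_+(1/c)(cd-1)\big)$, in agreement with \cite[Theorem 1.15]{G}. Our limit differs from the formulas for $\mathscr E$ and $\mathscr G$ in \cite[Theorem 1.16]{G}, which appear to miss a term. Indeed, for $\phi\equiv1$ and poles inside the disk, the frames there vanish and the determinant equals its corner entry.
\end{Remark}

\end{document}
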